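\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vC}{\boldsymbol{C}}
\newcommand{\vP}{\boldsymbol{P}}
\newcommand{\vQ}{\boldsymbol{Q}}
\newcommand{\vR}{\boldsymbol{R}}

\begin{document}

\title{Melzer's identities from a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two applications of the $q$-Pascal rule yield a local
conservation law for fermionic sums, and that the ABF recurrence can be
read off from this law. The outcome is a short, self-contained proof of
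all four of Melzer's boson-fermion polynomial identities, for all
boundary heights, and of their parafermion duals.
\end{abstract}

\maketitle

\section{Introduction}

Solvable lattice models are a plentiful source of $q$-series identities.
In the models of Andrews, Baxter and Forrester \cite{abf}, the one-point
functions are governed by generating functions of weighted lattice paths.
In regime III, these polynomials tend to characters of the unitary minimal
Virasoro models as the paths grow long. In regime II, they lead to
parafermion characters\footnote{As in \cite{fw}, whose notation we largely
adopt, the two regimes will be called the ABF case and the parafermion
case.}.

The generating functions were evaluated in \cite{abf} as alternating, or
{\sl bosonic}, sums. Prompted by the character formulae conjectured in
\cite{kkmm}, Melzer \cite{melzer} proposed four constant-sign, or
{\sl fermionic}, expressions for them. The equalities between the two
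kinds of sum are Melzer's identities.

One family of proofs is combinatorial. Warnaar \cite{warnaar1,warnaar2}
obtained two of the four expressions by resolving each path into a gas of
particles. Foda and Welsh \cite{fw} obtained all four by dilating paths,
inserting particles and moving them, with separate bookkeeping at each end
of the path. Their argument was reworked by Blondeau-Fournier, Mathieu and
Welsh \cite{bmw}.

The other family follows Schur in showing that both sides obey the same
recurrence. This is easy for the bosonic sums, and the difficulty lies
with the fermionic ones. Berkovich \cite{berkovich} dealt with paths that
start at an extreme height. He expanded the product of Gaussian
polynomials telescopically, changed variables differently in each
resulting sum, and regrouped by means of interpolating functions.
Schilling \cite{schilling} proved all four identities, and their
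higher-level analogues. Her proof uses several telescopic expansions,
`mirror identities' between them, and a lemma that converts one fermionic
form into another.

The proof given here is also recursive, but needs none of this apparatus.
We replace the length and the endpoint of the path by a vector $\vw$ of
free parameters. The $q$-Pascal rule, applied to a {\sl single} Gaussian
polynomial, is then a three-term relation in $\vw$. Two such relations, at
neighbouring positions, have a term in common. Eliminating it gives a
conservation law, and the required recurrence follows by comparing the
conserved quantity at two positions. The starting height and the choice of
fermionic form play no part in this step, so one calculation serves for all
the identities. The only facts that we assume are the elementary
properties of Gaussian polynomials recalled in Section~\ref{ABFSec}.

Several of the ingredients have been used before. The second-order
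recurrence that we verify is that of \cite[(3.15), (3.16)]{berkovich}.
Vectors of finitisation parameters, and the three-term relation, appear in
the work of Schilling and Warnaar \cite{sw}; see also
\cite[Theorem 6.1]{hkoty}. The device of combining such relations through
vectors with negative entries appears in \cite[Section 2.4]{sw}. In that
paper, however, the one-parameter identities are taken as known, and serve
as initial conditions. Our conservation law is a $q$-analogue of the
classical fact that
\[
y_j^2=1+y_{j-1}y_{j+1}\ \text{ for all $j$}
\quad\Longrightarrow\quad
\frac{y_{j-1}+y_{j+1}}{y_j}\ \text{ is independent of $j$,}
\]
which links the two recurrences for Chebyshev polynomials\footnote{Both
are used in \cite[Section 2]{berkovich} to treat the case $q=1$.}.
Di Francesco and Kedem \cite{dfk} used quantum versions of such conserved
quantities to derive difference equations for graded characters of tensor
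products. The contribution of the present paper is the observation that a
law of this kind holds, for an elementary reason, for Melzer's sums
themselves, and that it can take the place of the telescopic expansions.

\subsection{Outline of paper}

Section~\ref{PathSec} defines the path generating functions and
characterises them by a recurrence. Section~\ref{FermSec} contains the
conservation law, Lemma~\ref{ConsLem}, and deduces that the fermionic sums
obey the recurrence. In Section~\ref{MainSec}, we check the initial values
and arrive at Melzer's identities, Theorem~\ref{MainThm}. The parafermion
expressions follow in Section~\ref{ParaSec}. So that nothing need be taken
on trust, Appendix~\ref{BosApp} verifies the bosonic expression
of~\cite{abf}.

\section{Combinatorics of ABF paths}\label{PathSec}

\subsection{Paths}

Fix an integer $p'\ge3$, and put $t=p'-2$. Let $L\ge0$ and
$1\le a,b,c<p'$, with $c=b\pm1$. A path is a sequence
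$h=(h_0,h_1,\ldots,h_{L+1})$ in $\{1,\ldots,p'-1\}$ whose consecutive
entries differ by $\pm1$. Define
\[
X_L(a,b,c)=\sum_h q^{\frac14\sum_{i=1}^L i\,|h_{i+1}-h_{i-1}|},
\]
summed over the paths with $h_0=a$, $h_L=b$ and $h_{L+1}=c$. The sum is
empty if $L+a-b$ is odd. The reflection $h_i\mapsto p'-h_i$ shows that
\begin{equation}\label{ReflectEq}
X_L(a,b,c)=X_L(p'-a,p'-b,p'-c).
\end{equation}
Sorting the paths by the value of $h_{L-1}$ gives, for $L\ge1$,
\begin{equation}\label{PathRecEq}
X_L(a,b,b\pm1)=X_{L-1}(a,b\pm1,b)+q^{L/2}X_{L-1}(a,b\mp1,b).
\end{equation}
This determines $X_L$, given the initial values and boundary conventions
\begin{equation}\label{PathBdyEq}
X_0(a,b,c)=\delta_{a,b},\qquad X_L(a,0,1)=X_L(a,p',p'-1)=0.
\end{equation}

\subsection{ABF}\label{ABFSec}

Let $(q)_N=\prod_{i=1}^N(1-q^i)$. The Gaussian polynomial $\qbin{N}{M}$
equals $(q)_N/\bigl((q)_M(q)_{N-M}\bigr)$ for integers $0\le M\le N$, and
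is zero in all other cases. It is unchanged by $M\mapsto N-M$, and is
multiplied by $q^{-M(N-M)}$ under $q\mapsto q^{-1}$. The $q$-Pascal rules
\begin{equation}\label{PascalEq}
\qbin{N}{M}=\qbin{N-1}{M}+q^{N-M}\qbin{N-1}{M-1}
=q^M\qbin{N-1}{M}+\qbin{N-1}{M-1}
\end{equation}
hold for all integers $N$ and $M$, except for $N=M=0$.

For $L+a-b$ even, the finitised ABF character is\footnote{The arXiv
version of \cite{fw} prints this relation with the opposite sign in the
exponent. That is a misprint, as the case $L=1$, $(a,b,c)=(1,2,3)$ of
\eqref{BosEq} shows. It does not affect the final theorem of that paper.}
\begin{equation}\label{ChiDef}
\chi^{p'-1,p'}_{a,b,c}(L)=q^{-\frac14(a-b)(a-c)}X_L(a,b,c).
\end{equation}
With $r=\min(b,c)$, its bosonic expression (see \cite{abf} or
Appendix~\ref{BosApp}) is
\begin{equation}\label{BosEq}
\begin{split}
\chi^{p'-1,p'}_{a,b,c}(L)
={}&\sum_{\lambda\in\Z}q^{\lambda((p'-1)(\lambda p'-a)+p'r)}
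\qbin{L}{\frac{L+a-b}2-\lambda p'}\\
&-\sum_{\lambda\in\Z}q^{(\lambda p'-\lambda+r)(\lambda p'+a)}
\qbin{L}{\frac{L+a-b}2-\lambda p'-a}.
\end{split}
\end{equation}

\subsection{A recurrence for paths that end downwards}

We now eliminate the functions with $c=b+1$ from \eqref{PathRecEq}.

\begin{lemma}\label{RecLem}
Let $f_L(k)$ be given for $L\ge-1$ and $1\le k\le t$, and set
$f_L(t+1)=0$. Suppose that
\begin{equation}\label{InitEq}
f_{-1}(1)=\delta_{a,1},\qquad f_0(k)=\delta_{a,k+1}\quad(1\le k\le t),
\end{equation}
and that, for $L\ge0$ and $2\le k\le t$,
\begin{align}
f_{L+1}(1)&=q^{(L+1)/2}f_L(2)+f_{L-1}(1),\label{Rec1Eq}\\
f_{L+1}(k)&=q^{(L+1)/2}f_L(k+1)+q^{L/2}f_L(k-1)+(1-q^L)f_{L-1}(k).
\label{Rec2Eq}
\end{align}
(If $t=1$, only \eqref{Rec1Eq} is present.) Then $f_L(k)=X_L(a,k+1,k)$ for
$L\ge0$ and $1\le k\le t$.
\end{lemma}

\begin{proof}
The conditions determine $f_L(k)$ for $L\ge0$, because the last term of
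\eqref{Rec2Eq} vanishes at $L=0$. It is therefore enough to verify them
for $D_L(k)=X_L(a,k+1,k)$, extended by $D_{-1}(k)=\delta_{a,k}$. Condition
\eqref{InitEq} is clear. Put $U_L(k)=X_L(a,k,k+1)$. By \eqref{PathRecEq},
$D_{L+1}(k)=q^{(L+1)/2}D_L(k+1)+U_L(k)$, so we need
\[
U_L(1)=D_{L-1}(1),\qquad
U_L(k)=q^{L/2}D_L(k-1)+(1-q^L)D_{L-1}(k)\quad(k\ge2).
\]
For $L=0$, these follow from $X_0(a,b,c)=\delta_{a,b}$. For $L\ge1$,
\eqref{PathRecEq} gives
\[
U_L(k)=D_{L-1}(k)+q^{L/2}U_{L-1}(k-1).
\]
Here $U_{L-1}(k-1)$ is zero if $k=1$. If $k\ge2$, it equals
$D_L(k-1)-q^{L/2}D_{L-1}(k)$, again by \eqref{PathRecEq}.
\end{proof}

\section{Fermionic sums}\label{FermSec}

\subsection{An $\vm\vn$-system with free parameters}

Fix $s\in\{0,1,\ldots,t\}$ and $\sigma\in\{0,1\}$. Let
$\ve_1,\ldots,\ve_t$ be the unit vectors of $\Z^t$, and let $\ve_0=0$.
For $\vm=(m_1,\ldots,m_{t-1})\in\Z^{t-1}$, we always take
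\[
m_0=m_t=m_{t+1}=0.
\]
Let $\vC$ be the Cartan matrix of type $A_{t-1}$, so that
$\vm\vC\vm^T=\sum_{i=1}^{t-1}m_i(2m_i-m_{i-1}-m_{i+1})$, and put
\[
E(\vm)=\tfrac14\vm\vC\vm^T-\tfrac12m_s.
\]
For any $\vw\in\Z^t$, define $n_1,\ldots,n_t$ by
\begin{equation}\label{MNEq}
2n_i=m_{i-1}-2m_i+m_{i+1}+w_i+\delta_{i,s}+\sigma\delta_{i,t}
\qquad(1\le i\le t),
\end{equation}
and set
\begin{equation}\label{FDef}
F(\vw)=\sum_{\vm}q^{E(\vm)}\prod_{i=1}^{t-1}\qbin{m_i+n_i}{m_i},
\end{equation}
where $\vm$ runs over those elements of $\Z^{t-1}$ for which all of
$n_1,\ldots,n_t$ are integers\footnote{When $t=1$, the only $\vm$ is the
empty vector, and the product is $1$.}. A term is non-zero exactly when
$m_i,n_i\ge0$ for $1\le i<t$. On multiplying \eqref{MNEq} by $m_i$ and
summing, we get
\begin{equation}\label{QuadEq}
\vm\vC\vm^T+2\sum_{i=1}^{t-1}m_in_i=m_s+\sum_{i=1}^{t-1}w_im_i.
\end{equation}
Since $\vC$ is positive definite, only finitely many terms are non-zero.

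\subsection{The three-term relation}

\begin{lemma}\label{ThreeLem}
Let $\vw\in\Z^t$. Then $F(\vw)=F(\vw-2\ve_t)$. If $1\le j<t$ and
$w_j\ge1$, then
\[
F(\vw)=F(\vw-2\ve_j)+q^{(w_j-1)/2}F(\vw+\ve_{j-1}-2\ve_j+\ve_{j+1}).
\]
\end{lemma}

\begin{proof}
The first statement holds because $w_t$ enters \eqref{FDef} only through
the condition $n_t\in\Z$. For the second, replace the $j$th factor of each
term using
\[
\qbin{m_j+n_j}{m_j}
=\qbin{m_j+n_j-1}{m_j}+q^{n_j}\qbin{m_j+n_j-1}{m_j-1}.
\]
This equation fails only if $m_j=n_j=0$. But then \eqref{MNEq} gives
$m_{j-1}+m_{j+1}\le-w_j<0$, so a neighbouring factor is zero, and the
replacement is still valid.

In the first of the resulting sums, $n_j$ is lowered by one and nothing
else changes. This sum is $F(\vw-2\ve_j)$. In the second, let $\vm'$ be
$\vm$ with $m_j$ lowered by one, and let
$\vw'=\vw+\ve_{j-1}-2\ve_j+\ve_{j+1}$. The pairs $(\vm',\vw')$ and
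$(\vm,\vw)$ give the same $n_1,\ldots,n_t$ in \eqref{MNEq}, and
\[
E(\vm)-E(\vm')=\tfrac12(2m_j-m_{j-1}-m_{j+1}-1-\delta_{j,s})
=\tfrac12(w_j-1)-n_j.
\]
Hence the second sum is $q^{(w_j-1)/2}F(\vw')$.
\end{proof}

Neither $s$ nor $\sigma$ appears in this relation. Note also that the
components of $\vw$ other than $w_j$ are allowed to be negative, which we
exploit next.

\subsection{The conservation law}

\begin{lemma}\label{ConsLem}
Let $\vw\in\Z^t$ have non-negative components, and put
\[
A_j=F(\vw-\ve_j+\ve_{j+1})\quad(0\le j<t),\qquad
B_j=F(\vw-\ve_j+\ve_{j-1})\quad(1\le j\le t),
\]
with $A_t=B_0=0$ and $w_0=0$. Then, for $0\le j<t$,
\begin{equation}\label{ConsEq}
A_j+q^{w_j/2}B_j=q^{w_{j+1}/2}A_{j+1}+B_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ThreeLem} to $A_j$ at position $j+1$, and to $B_{j+1}$ at
position $j$. The relevant components are $w_{j+1}+1$ and $w_j+1$, both
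positive, and we obtain
\begin{align*}
A_j&=F(\vw-\ve_j-\ve_{j+1})+q^{w_{j+1}/2}A_{j+1},\\
B_{j+1}&=F(\vw-\ve_j-\ve_{j+1})+q^{w_j/2}B_j.
\end{align*}
(For $j=0$, the second line is just the definition of $B_1$.) Now
subtract.
\end{proof}

Thus $A_j+B_j$ is constant along any run of zero components of $\vw$.

\begin{corollary}\label{RecCor}
For every $s$ and $\sigma$, the functions $f_L(k)=F(L\ve_1+\ve_k)$, with
$f_L(t+1)=0$, satisfy \eqref{Rec1Eq} and \eqref{Rec2Eq}.
\end{corollary}

\begin{proof}
Take $\vw=L\ve_1+\ve_k$ in Lemma~\ref{ConsLem}, with $L\ge0$ and
$1\le k\le t$. Then $A_0=f_{L+1}(k)$, $B_1=f_{L-1}(k)$ and $A_k=f_L(k+1)$.
The case $j=0$ of \eqref{ConsEq} is
\[
A_0=q^{w_1/2}A_1+B_1.
\]
If $k=1$, then $w_1=L+1$, and this is \eqref{Rec1Eq}. If $k\ge2$, then
$B_k=f_L(k-1)$ and $(w_1,\ldots,w_k)=(L,0,\ldots,0,1)$, so the cases
$j=1,\ldots,k-1$ of \eqref{ConsEq} give
\[
A_1+q^{L/2}B_1=q^{1/2}A_k+B_k.
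\]
Eliminating $A_1$ between the two displayed equations yields
$A_0=q^{(L+1)/2}A_k+q^{L/2}B_k+(1-q^L)B_1$, which is \eqref{Rec2Eq}.
\end{proof}

\section{ABF generating functions}\label{MainSec}

It remains to choose $s$ and $\sigma$ so that \eqref{InitEq} holds. Since
$f_{-1}(1)=F(\ve_0)$ and $f_0(k)=F(\ve_k)$, what we require is
\begin{equation}\label{SeedEq}
F(\ve_k)=\delta_{k,a-1}\qquad(0\le k\le t).
\end{equation}
Consider a non-zero term of $F(\ve_k)$, and put
\[
d_i=m_{i-1}-m_i+\theta(i\le s)+\theta(i\le k)\qquad(1\le i\le t),
\]
where $\theta$ is $1$ on true statements and $0$ on false ones. By
\eqref{MNEq}, $d_i-d_{i+1}=2n_i\ge0$ for $i<t$, and $d_t=2n_t-\sigma$.
Also $d_1\le2$ and $d_t\ge0$, because $m_0=m_t=0$ and every $m_i\ge0$.
Therefore
\begin{equation}\label{ChainEq}
2\ge d_1\ge d_2\ge\cdots\ge d_t\ge0,\qquad d_i\equiv\sigma\pmod2.
\end{equation}
We recover $\vm$ from the $d_i$ by
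\begin{equation}\label{RecoverEq}
m_j=\min(j,s)+\min(j,k)-(d_1+\cdots+d_j)\qquad(0\le j\le t).
\end{equation}
In particular, the case $j=t$ shows that $d_1+\cdots+d_t=s+k$.

\subsection{First system}

\begin{lemma}\label{FirstLem}
If $\sigma=0$, then $F(\ve_k)=\delta_{k,s}$ for $0\le k\le t$. Thus
\eqref{SeedEq} holds for $(s,\sigma)=(a-1,0)$.
\end{lemma}

\begin{proof}
In a non-zero term, \eqref{ChainEq} shows that the first $\ell=(s+k)/2$ of
the $d_i$ equal $2$, and the rest equal $0$. Then \eqref{RecoverEq} gives
$m_\ell=-|s-k|/2$. As $m_\ell\ge0$, we must have $k=s$, and hence $\vm=0$.
Conversely, if $k=s$, then $\vm=0$ has $n_i=\delta_{i,s}$, and
contributes~$1$.
\end{proof}

\subsection{Second system}

\begin{lemma}\label{SecondLem}
If $\sigma=1$, then $F(\ve_k)=\delta_{k,t-s}$ for $0\le k\le t$. Thus
\eqref{SeedEq} holds for $(s,\sigma)=(p'-a-1,1)$.
\end{lemma}

\begin{proof}
In a non-zero term, \eqref{ChainEq} shows that every $d_i=1$. So $s+k=t$,
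and \eqref{RecoverEq} becomes $m_j=\min(j,s,k,t-j)$. Conversely, if
$s+k=t$, this $\vm$ is non-negative, with $n_t=1$ and $n_i=0$ for $i<t$.
By \eqref{QuadEq}, $\vm\vC\vm^T=m_s+m_k=2m_s$. So $E(\vm)=0$, and the term
equals~$1$.
\end{proof}

\subsection{The four identities}

For $1\le\alpha,\beta<p'$, let
$\vu_{\alpha,\beta}=\ve_{\alpha-1}+\ve_{\beta-1}$. For $\vu\in\Z^t$, with
$u_i=0$ when $i>t$, the parity vectors $\vQ(\vu)$ and $\vR(\vu)$ have
components
\[
Q_i\equiv u_{i+1}+u_{i+3}+u_{i+5}+\cdots,\qquad R_i\equiv t-i+Q_i
\qquad(1\le i<t).
\]
Congruences in this section are modulo $2$.

\begin{theorem}\label{MainThm}
Let $1\le a,b,c<p'$ with $c=b\pm1$, and let $L\ge0$ with $L+a-b$ even. Let
$(\alpha,\beta,\vP)$ be
\[
\begin{array}{llll}
(a,\,b,\,\vQ)&\text{or}&(p'-a,\,b,\,\vR)&\quad\text{if $c=b-1$;}\\[1mm]
(p'-a,\,p'-b,\,\vQ)&\text{or}&(a,\,p'-b,\,\vR)&\quad\text{if $c=b+1$.}
\end{array}
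\]
Then, with $m_0=m_{p'-2}=0$,
\begin{multline*}
\chi^{p'-1,p'}_{a,b,c}(L)=q^{-\frac14(a-b)(a-c)}
\sum_{\vm\equiv\vP(\vu_{\alpha,\beta})}
q^{\frac14\vm\vC\vm^T-\frac12m_{\alpha-1}}\\
\times\prod_{i=1}^{p'-3}
\qbin{\frac12(m_{i-1}+m_{i+1}+L\delta_{i,1}
+\delta_{i,\alpha-1}+\delta_{i,\beta-1})}{m_i}.
\end{multline*}
\end{theorem}

\begin{proof}
The reflection \eqref{ReflectEq} preserves $(a-b)(a-c)$ and exchanges the
two rows of the list, so we may assume that $c=b-1$. Put $s=\alpha-1$,
with $\sigma=0$ if $\vP=\vQ$, and $\sigma=1$ if $\vP=\vR$. By
Corollary~\ref{RecCor} and Lemmas~\ref{FirstLem} and~\ref{SecondLem}, the
hypotheses of Lemma~\ref{RecLem} hold. Hence
\begin{equation}\label{XFEq}
X_L(a,b,b-1)=F(L\ve_1+\ve_{b-1}).
\end{equation}
The summand of this $F$ is the one in the theorem, and only the range of
summation has to be identified. Write $\vu=\vu_{\alpha,b}$. The conditions
$n_i\in\Z$ for $2\le i\le t$ say that
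$m_{i-1}\equiv m_{i+1}+u_i+\sigma\delta_{i,t}$. Solved downwards from
$m_t=m_{t+1}=0$, they are equivalent to $m_i\equiv Q_i+\sigma(t-i)$ for
$1\le i<t$, that is, to $\vm\equiv\vP(\vu)$. The condition $n_1\in\Z$ then
reads $L\equiv\sigma t+s+b-1$. It holds because $\sigma t+s\equiv a-1$ in
both systems.
\end{proof}

These are the four expressions of the final theorem of
\cite{fw}\footnote{There, the term $L\delta_{i,1}$ is absorbed by taking
$m_0=L$ inside the Gaussian polynomials, while $m_0$ is still read as $0$
in the exponent.}. Equating them with \eqref{BosEq} gives Melzer's
identities.

\section{Parafermion generating functions}\label{ParaSec}

In regime II, the $i$th vertex of a path has weight $i/2$ if the path
turns there, and $0$ otherwise. The weights of a path in the two regimes
thus add up to $L(L+1)/4$. In the normalisation of \cite{fw}, the regime
II generating function is
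\[
\chi^{1,p'}_{a,b,c}(L)
=q^{\frac14(L^2+(a-b)(b-c))}\,X_L(a,b,c)\big|_{q\mapsto q^{-1}}.
\]

\begin{corollary}
Let $\tilde{\vm}=(L,m_1,\ldots,m_{t-1})$, and let $\tilde{\vC}$ be the
Cartan matrix of type $A_t$. In each of the four cases of
Theorem~\ref{MainThm},
\begin{multline*}
\chi^{1,p'}_{a,b,c}(L)=q^{\frac14((a-b)(b-c)-L^2)}
\sum_{\vm\equiv\vP(\vu_{\alpha,\beta})}
q^{\frac14\tilde{\vm}\tilde{\vC}\tilde{\vm}^T-\frac12m_{\beta-1}}\\
\times\prod_{i=1}^{p'-3}
\qbin{\frac12(m_{i-1}+m_{i+1}+L\delta_{i,1}
+\delta_{i,\alpha-1}+\delta_{i,\beta-1})}{m_i}.
\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{XFEq} and \eqref{ReflectEq},
$X_L(a,b,c)=F(L\ve_1+\ve_{\beta-1})$, with $s=\alpha-1$ and $\sigma$
determined by $\vP$ as before. Inverting $q$ in \eqref{FDef} amounts to
replacing $E(\vm)$ by $-E(\vm)-\sum_{i<t}m_in_i$. By \eqref{QuadEq}, this
equals
\[
\tfrac14\vm\vC\vm^T-\tfrac12Lm_1-\tfrac12m_{\beta-1}
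=\tfrac14\tilde{\vm}\tilde{\vC}\tilde{\vm}^T
-\tfrac12L^2-\tfrac12m_{\beta-1}.\qedhere
\]
\end{proof}

These are the four parafermion expressions of
\cite[Section 4]{fw}\footnote{If the extra point $c$ is allowed to leave
the strip, then $\beta=1$. In that case
$X_L(a,1,0)=q^{L/2}X_L(a,1,2)=q^{L/2}f_{L-1}(1)=q^{L/2}F(L\ve_1)$, and the
corollary holds with $m_{\beta-1}$ in the exponent read as $L$.}.

\appendix

\section{The bosonic expression}\label{BosApp}

We prove \eqref{BosEq} by the method of \cite{abf}, which is to check
\eqref{PathRecEq} and \eqref{PathBdyEq}. For integers $z$, $b$ and
$c=b\pm1$, put
\[
Y_L(z,b,c)=q^{\frac14(z-b)(z-c)}\qbin{L}{\frac12(L+z-b)}.
\]
For each $z$, this function satisfies \eqref{PathRecEq}: after division by
$q^{(z-b)(z-c)/4}$, the two choices of sign become the two rules
\eqref{PascalEq}. Let $\epsilon(z)=\pm1$ if $z\equiv\pm a\pmod{2p'}$, and
$\epsilon(z)=0$ otherwise. With $\phi(z)=z(p'-z)/(4p')$, the finite sum
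\[
Z_L(b,c)=\sum_{z\in\Z}\epsilon(z)\,q^{\phi(z)-\phi(a)}\,Y_L(z,b,c)
\]
then satisfies \eqref{PathRecEq} as well. At $L=0$ only $z=b$ contributes,
so $Z_0(b,c)=\delta_{a,b}$ for $1\le b<p'$. Moreover,
\[
q^{\phi(z)}Y_L(z,0,1)=q^{\phi(p'-z)}Y_L(p'-z,p',p'-1)
=q^{\frac{p'-1}{4p'}z^2}\qbin{L}{\frac12(L+z)}
\]
is an even function of $z$, whereas $\epsilon(z)$ and $\epsilon(p'-z)$ are
odd. Hence $Z_L(0,1)=Z_L(p',p'-1)=0$, and so $Z_L(b,c)=X_L(a,b,c)$.

Finally, substitute $z=a-2\nu$ and $b+c=2r+1$. In view of \eqref{ChiDef},
\[
\chi^{p'-1,p'}_{a,b,c}(L)=\sum_{\nu\in\Z}\epsilon(a-2\nu)\,
q^{\nu r+\frac{p'-1}{p'}\nu(\nu-a)}\qbin{L}{\frac{L+a-b}2-\nu}.
\]
The sign $\epsilon(a-2\nu)$ is $+1$ for $\nu=\lambda p'$, is $-1$ for
$\nu=\lambda p'+a$, and is zero otherwise. These two families of terms are
the two sums in \eqref{BosEq}.

\end{document}
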